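\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Polynomially integrable magnetic geodesic flows on the round two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\maketitle

\begin{abstract}
We find all smooth magnetic fields on the round sphere $S^2$ whose magnetic geodesic flow has an additional integral polynomial in momenta, of arbitrary degree. Such a field is either rotationally symmetric or equal to $\kappa\,(Cx,x)^{-3/2}$ with a positive definite matrix $C$. In particular, the integral can always be chosen linear or quadratic.
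\end{abstract}

\section{Setup and results}

Let $S^2\subset\mathbb R^3$ be the unit sphere, let $B$ be a smooth function on it, and let $\omega$ be $B$ times the area form. The {\it magnetic geodesic flow} of $\omega$ is given by
\begin{equation}\label{eq:flow}
\ddot x=-|\dot x|^2x+B(x)\,x\times\dot x .
\end{equation}
Its Hamiltonian is $H=\frac12|\dot x|^2$, and we identify momenta with velocities. A {\it polynomial integral} is a conserved quantity which is a polynomial in $\dot x$, not necessarily homogeneous, with smooth coefficients depending on $x$.

\begin{theorem}\label{thm:1}
For a smooth function $B$ on $S^2$, the following are equivalent.
\begin{itemize}
\item The flow \eqref{eq:flow} has a polynomial integral, of any degree, which is functionally independent of $H$.
\item It has such an integral of degree one or two.
\item Either $B$ is invariant under the rotations about some axis, or
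\begin{equation}\label{eq:ell}
B(x)=\kappa\,(Cx,x)^{-3/2},
\end{equation}
where $\kappa\in\mathbb R$ and $C$ is a symmetric positive definite matrix.
\end{itemize}
\end{theorem}

There is no assumption on the zeros or critical points of $B$, or on the leading term of the integral. The theorem also restricts integrability on individual energy levels.

\begin{corollary}\label{cor:1}
If $B$ is not one of the fields listed in Theorem \ref{thm:1}, then for each $n$ only finitely many levels $\{H=\const>0\}$ carry a nonconstant polynomial integral of degree at most $n$.
\end{corollary}

Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ1} conjectured that the magnetic geodesic flow on $S^n$ is integrable when $\omega$ is the restriction of a constant 2-form. This was proved by Bolsinov, Konyaev and Matveev \cite{BKM} and, independently, in \cite{DGJ2}, with linear and quadratic integrals. It is natural to ask which other magnetic fields on a round sphere are integrable, and whether integrals of higher degree give anything new. Theorem \ref{thm:1} answers both questions for $n=2$. It does not treat higher dimensions, other metrics, or potentials.

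Quadratic integrals of two-dimensional magnetic systems were studied in \cite{DGRW,Yehia,FF,MS,VY}. The fields \eqref{eq:ell} belong to that theory, and we do not claim them as a new example. Our contribution is that the list is complete in all degrees. On the torus, integrability on several energy levels forces a linear integral, see \cite{ABM,Taimanov} for degree two and \cite{AV} for higher degrees in the analytic case. We know of no earlier result for arbitrary degree on the sphere. For comparison, geodesic flows of non-round metrics on $S^2$ can have irreducible integrals of any degree \cite{Kiyohara}.

The proof starts by restricting the integral to complex isotropic velocities, an idea which for geodesic flows goes back to Birkhoff and Kolokoltsov \cite{Kol}. This shows that either $B$ is symmetric, or its level curves are algebraic and the gradient of $B$ has a pole on their complexifications. As in the work of Bialy, Mironov and Glutsyuk on billiards \cite{BM,Glutsyuk}, we then study a singular point of a complex curve. We rescale the system at the pole and pass to the limit. In the limit, the adiabatic invariant of the Larmor rotation (cf.\ \cite{Kruskal}) solves the Euler--Poisson--Darboux equation and is a function of a polynomial. This produces the exponent $-3/2$.

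\begin{remark}{\rm
For $\kappa\ne0$ the field \eqref{eq:ell} has nonzero flux. Hence an {\it exact} magnetic flow on the round $S^2$ is polynomially integrable if and only if it is rotationally symmetric. The constant 2-forms of \cite{DGJ1,BKM} correspond to linear functions $B$.
}\end{remark}

\section{Proof of Theorem \ref{thm:1}}

\subsection{The two integrable families}

The vector $M=x\times\dot x$ satisfies $\dot M=-B\dot x$. If $B=B(x_3)$, then $M_3+\int B\,\dd x_3$ is an integral. For the field \eqref{eq:ell}, put $\psi=(Cx,x)^{-1/2}$. The identity
$$
(Cx,x)(C\dot x,M)-(Cx,\dot x)(Cx,M)=(Cx\times C\dot x,\,x\times M)=-\det C\,(C^{-1}M,\dot x)
$$
gives $\frac{\dd}{\dd t}\bigl(\psi\,(Cx,M)\bigr)=-\psi^3\det C\,(C^{-1}M,\dot x)-\kappa\psi^4(Cx,\dot x)$. Therefore
$$
\det C\,(C^{-1}M,M)-2\kappa\psi\,(Cx,M)+\kappa^2\psi^2
$$
is an integral. It is independent of $H$ unless $C$ is scalar, in which case $B$ is constant.

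It remains to show that the first condition of the theorem implies the third. Let $F$ be a real polynomial integral of least degree among those which are not polynomials in $H$.

\subsection{Isotropic velocities and the symmetric case}

Let $z$ be a stereographic coordinate and $w=-1/\bar z$. The metric is $4\Lambda\,\dd z\,\dd w$ with $\Lambda=(z-w)^{-2}$. Put $p=\Lambda\dot w$, $\rho=\Lambda\dot z$, $b=\ii B\Lambda$ and $E=p\rho/\Lambda=H/2$. After a change of time, \eqref{eq:flow} becomes
\begin{equation}\label{eq:null}
z'=\rho,\qquad w'=p,\qquad p'=E\Lambda_z-bp,\qquad \rho'=E\Lambda_w+b\rho .
\end{equation}
Choose functions $u,v$ with $u_w=b$ and $v_z=-b$. Where $b\ne0$, put $\lambda=\Lambda/b$, so that $\lambda=1/(\ii B)$. Every construction has a {\it mirror} version, in which $(z,p,u,b)$ is replaced by $(w,\rho,v,-b)$. For a real system it is the complex conjugate one, up to an affine change of $v$.

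The next lemma also holds for arbitrary holomorphic $\Lambda,b$ depending on independent complex variables $z,w$.

\begin{lemma}\label{lem:zero}
Let $F$ be a polynomial integral of \eqref{eq:null} and $f=F|_{p=\rho=0}$.
\begin{itemize}
\item[(a)] $F|_{\rho=0}=Q(z,p+u)$ and $F|_{p=0}=\tilde Q(w,\rho+v)$, where $Q,\tilde Q$ are polynomials in the second argument with holomorphic coefficients. In particular, $f=Q(z,u)=\tilde Q(w,v)$.
\item[(b)] $\dd f\wedge\dd(b/\Lambda)=0$.
\item[(c)] If $b\ne0$ and $f$ is constant, then $Q=\tilde Q=f$, and $F-f$ is divisible by $E$.
\end{itemize}
\end{lemma}

\begin{proof}
On the invariant set $\rho=0$, the functions $z$ and $p+u$ are conserved and $w'=p$. This and its mirror version give (a). Where $b\neq0$, the linear terms of $F'=0$ show that the linear part of $F$ is $(f_wp-f_z\rho)/b$. The coefficient of $p\rho$ then gives $(\lambda f_w)_z=(\lambda f_z)_w$, and (b) follows. For (c), differentiate $Q(z,u)=f$ repeatedly in $w$, and $\tilde Q(w,v)=f$ in $z$.
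\end{proof}

Write $\zeta=p+u$ for the second argument of $Q$, and $Q_u$ for $Q_\zeta(z,u)$. The $\bar\partial$-equation for the form $u\,\dd z$ can be solved in both stereographic charts so that the two solutions differ by $\const\,\dd z/z$. The coefficients of $Q$ are then entire with polynomial growth, so $Q$ is a polynomial in $z$ and $\zeta$. Let $a(z)\zeta^k$ be its leading term in $\zeta$. We have $k\ge1$: otherwise the real holomorphic function $f=Q(z)$ would be constant, and $(F-f)/E$ would be an integral of lower degree. By (c), $\dd f\ne0$ on a dense subset of $\{B\ne0\}$. The vector field $\dot z=Q_u=f_w/b$ is a real multiple of the Hamiltonian field of $f$ with respect to $\omega$.

We call $Q$ {\it rigid} if the critical values of $Q(z,\cdot)$ do not depend on $z$. In that case $Q_z$ is divisible by $Q_\zeta$ as a polynomial in $\zeta$, so near a generic $z$
\begin{equation}\label{eq:rigid}
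Q=Q_0\bigl((\zeta-u_0(z))/\gamma(z)\bigr).
\end{equation}
Then $\mathcal K=Q_{\zeta\zeta}/Q_\zeta^2$ is functionally dependent on $Q$. The converse also holds, because $\mathcal K$ has a pole along each critical curve. Where $B\ne0$, the real surface $\{(z,u)\}\subset\mathbb C^2$ is totally real. Hence $Q$ is rigid if and only if $\mathcal K(z,u)$ is a function of $f$ on some open subset of $\{B\neq 0\}$.

\begin{lemma}\label{lem:rigid}
If $Q$ is rigid, then $B$ is rotationally symmetric.
\end{lemma}

\begin{proof}
Take an annulus of regular closed level curves of $f$ on which $B\ne0$. By Lemma \ref{lem:zero}(b) and Sard's theorem, such annuli cover a dense subset of $\{B\ne0\}$. On the annulus $\mathcal K=\mathcal K(f)$. Let $g\ne0$ solve $g'=\mathcal Kg$. Since $\partial_w\log Q_u=\mathcal Kf_w$, the function $V=Q_u/g(f)$ is holomorphic in $z$.

The period of $\dot z=Q_u$ on the curve $f=q$ is $g(q)^{-1}\oint\dd z/V$. It is real, so we may take $g$ real. Then the conformal vector field $\dot z=V$ is the Hamiltonian field of a function of $f$. It preserves $\omega$ and $B$, hence the area, so it is a Killing field. By \eqref{eq:rigid}, $V^k=\const\cdot a(z)$. Thus its axis is the same for all annuli, and $B$ is invariant by continuity.
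\end{proof}

{\it From now on $Q$ is not rigid.} We fix an arbitrary nonempty open subset of $\{B\ne0,\ \dd B\ne0\}$. Our goal is to show that, on a smaller open set, $|B|^{-2/3}$ is the restriction of a quadratic form.

\subsection{Passing to the complex domain}

\begin{lemma}
On a smaller open set, $B$, $f$ and $u$ are real analytic.
\end{lemma}

\begin{proof}
Let $Z(s,q)$ be the $z$-component of a holomorphic family of solutions of $\dot z=Q_\zeta$, $\dot\zeta=-Q_z$ lying on the curves $Q=q$. The real curves $f=q$ are given by $z=Z(s+\ii\tau(q),q)$ with real $s$ and a smooth real function $\tau$. Since $\omega=\const\,\dd s\wedge\dd q$, computing the area form gives
$$
1/B=A_0(s,q,\tau)+\tau'(q)\,A_1(s,q,\tau).
$$
Here $A_0,A_1$ are real analytic, and $A_1=\const\,|Z_s|^2/(1+|Z|^2)^2$. The left side does not depend on $s$.

Suppose $\partial_sA_1\not\equiv0$. Then either $\tau$ satisfies the analytic equation $\tau'=-\partial_sA_0/\partial_sA_1$ on a subinterval, or its graph lies in a proper analytic subset of the plane. In both cases $\tau$ is analytic on a subinterval, which proves the claim.

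If $\partial_sA_1\equiv0$, then real shifts of $s$ are isometries. The level curves of $f$ are then arcs of circles along which $|\nabla f|$ is constant, so they are concentric. Hence $Q_u=g(f)V(z)$ with a Killing field $V$. This gives $\mathcal K=g'/g$, so $Q$ is rigid, a contradiction.
\end{proof}

The homogeneous components of a polynomial integral satisfy a triangular system of inhomogeneous Killing equations (see e.g.\ \cite{MO}), which is of finite type. So such integrals are analytic, and they continue along any path on which $B$ and the metric are holomorphic and the metric is nondegenerate.

We now replace $F$ by a real integral of least degree among all those which are defined on {\it some open subset} of our set and are not polynomials in $H$. By Lemma \ref{lem:zero}, the new $Q$ is a nonconstant function of the old one. Both are polynomials in $\zeta$, so this function is algebraic. Hence the new $Q$ has coefficients algebraic in $z$, and it is not rigid. We keep the notation $F,Q,k$.

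Let $z,w$ be independent complex variables from now on, and write $q$ for the value of $f$. Then $\lambda=\lambda(q)$ is a nonconstant holomorphic germ. Use $(z,u)$ as coordinates, and let $\mu=\lambda\,u_z|_{w=\const}$. For $U=1/(z-w)$ we have
$$
U_u=\lambda,\qquad \mu=-(U_z+U^2).
$$
Substitute $\rho=E\Lambda/p$. Then $F=Q(z,\zeta)+EF_1+E^2F_2+\dots$ is a finite sum, where $F_n$ is a Laurent polynomial in $p=\zeta-u$ with a pole of order at most $n$. With $w$ as time, \eqref{eq:null} is a Hamiltonian system in the $(z,\zeta)$-plane:
\begin{equation}\label{eq:ham}
F_w+E\,(F_\zeta\mathfrak h_z-F_z\mathfrak h_\zeta)=0,\qquad \mathfrak h=\Lambda/(\zeta-u).
\end{equation}
In the variables $(z,u,\zeta)$ this reads
\begin{equation}\label{eq:main}
F_u+E\left(\frac{(\lambda_z+\mu_u)F_\zeta}{p}+\frac{\mu\,(F_\zeta+F_u)+\lambda F_z}{p^2}\right)=0 .
\end{equation}
These equations keep their form under the {\it admissible changes}
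$$
\dd t=\gamma(z)\,\dd z,\qquad u=u_0(z)+\gamma\hat u,\qquad \zeta=u_0(z)+\gamma\hat\zeta .
$$
If $\hat U=U/\gamma+\gamma'/(2\gamma^2)$, then for some function $T$
\begin{equation}\label{eq:mu}
\hat U_{\hat u}=\lambda,\qquad\hat\mu=-\bigl(\hat U_t+\hat U^2+T(t)\bigr).
\end{equation}

Fix $z$ and a simple root $y$ of $Q(z,y)=q$. For $u$ on a small circle around $y$ and small $E$, solve $F=q$ for $\zeta=\zeta(u)$ near $y$. Define
\begin{equation}\label{eq:J}
J=\frac1{2\pi\ii}\oint\frac{\lambda\,\dd u}{u-\zeta(u)}=-\frac1{2\pi\ii}\oint\mathfrak h\,\dd w .
\end{equation}
By \eqref{eq:ham}, the solution $\zeta(z,w)$ of $F=q$ satisfies $\zeta_w=E\,\partial_z\bigl[\mathfrak h(z,w,\zeta(z,w))\bigr]$. Hence {\it $J$ does not depend on $z$}:
$$
J=\lambda(q)+J_1(q)E+J_2(q)E^2+\dots
$$

Now introduce the polynomial
$$
\mathcal B(\zeta,y)=\frac{Q_\zeta(z,\zeta)\,Q_z(z,y)-Q_z(z,\zeta)\,Q_\zeta(z,y)}{\zeta-y}.
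$$
The terms of order $E$ in \eqref{eq:main} give
\begin{equation}\label{eq:F1}
F_1=-\frac{\mu\,Q_\zeta(z,\zeta)+\lambda\,Q_z(z,\zeta)}{p}-P,\qquad P_u=\lambda'(Q(z,u))\,\mathcal B(\zeta,u),
\end{equation}
where $P$ is a polynomial in $\zeta$. By \eqref{eq:J}, $J_1=-Q_\zeta(z,y)^{-1}\operatorname{Res}_{u=y}\lambda F_1|_{\zeta=y}/(u-y)^2$. Substituting \eqref{eq:F1} and using $\mathcal B(u,u)=Q_{uu}Q_z-Q_uQ_{zu}$, we obtain
\begin{equation}\label{eq:I}
(\lambda\mu)_{uu}+(\lambda^2)_{zu}-2\lambda'(Q)\,P|_{\zeta=u}=-2J_1(Q).
\end{equation}
The derivation of \eqref{eq:main} and \eqref{eq:J}--\eqref{eq:I} is valid for any metric $\Lambda$.

\begin{lemma}\label{lem:period}
Fix a generic $z$. Let $\Gamma$ be a loop in the $u$-plane along which a branch of the pair $(\lambda,U)$ continues and returns to itself. Then $\oint_\Gamma\lambda'(Q(z,y))\,\mathcal B(\zeta,y)\,\dd y$ does not depend on $\zeta$.
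\end{lemma}

\begin{proof}
Continuing $F$ along $\Gamma$ gives an integral $F^\Gamma$ of the same system. The top homogeneous part of $F$ is a Killing tensor of the sphere. It is therefore a polynomial in $M$, and it returns to itself. So $F^\Gamma-F$ has lower degree than $F$. Continue this difference back to the real domain. By minimality, its real and imaginary parts are polynomials in $E$ with constant coefficients. It remains to take the coefficient of $E$ and use \eqref{eq:F1}.
\end{proof}

\subsection{The level curves are algebraic}\label{sec:alg}

In this subsection $u,w,U$ are regarded as functions of $(z,q)$. Put
$$
\chi(z,q)=u_q=1/Q_u,\qquad \tilde\chi(w,q)=1/\tilde Q_v,\qquad S=U_z+U^2=U^2w_z .
$$
The functions $\chi,\tilde\chi$ are algebraic. Since $f_w=bQ_u$ and $f_z=-b\tilde Q_v$, we have $w_z=\chi/\tilde\chi$. Moreover $U_q=\lambda\chi$, so
\begin{equation}\label{eq:Sq}
S=U^2\chi/\tilde\chi,\qquad S_q=\lambda\,(\chi_z+2U\chi).
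\end{equation}

\begin{lemma}\label{lem:alg}
For generic $q$, the function $w$ is algebraic in $z$. If $\lambda(q)$ is algebraic, then $w$ and $U$ are algebraic in $(z,q)$.
\end{lemma}

\begin{proof}
Differentiate the first formula of \eqref{eq:Sq} in $q$, using $w_q=\lambda\chi/U^2$, and compare with the second:
\begin{equation}\label{eq:A}
\frac{\chi_q}{\chi}-\frac{\tilde\chi_q}{\tilde\chi}
=\lambda\left[(z-w)^2\Bigl(\tilde\chi\,\frac{\chi_z}{\chi}+\chi\,\frac{\tilde\chi_w}{\tilde\chi}\Bigr)+2(z-w)(\tilde\chi-\chi)\right].
\end{equation}
It suffices to show that this is not an identity in independent variables $z,w$.

Since $Q$ is not rigid, the curve $Q=q$ has a branch point $z_1(q)$ with $z_1'\ne0$. This is true for each component of a generic curve, as continuation in $q$ permutes the components transitively. Near this point $\chi$ behaves like $(z-z_1)^{-\nu}$ with $0<\nu<1$. If \eqref{eq:A} were an identity, its terms of order $(z-z_1)^{-1}$ would give $\tilde\chi=-z_1'/\bigl(\lambda\,(w-z_1)^2\bigr)$. But at a point moving with $q$, the function $\tilde\chi$ can only have a singularity of order less than one.
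\end{proof}

For $q$ in a small disc we thus have a holomorphic family of compact Riemann surfaces $L_q$ on which $z,u,w,v$ are meromorphic. Consider on $L_q$ the function
$$
\Sigma=S/\chi^2=U^2/(\chi\tilde\chi)=-(\mu\,Q_u+\lambda\,Q_z)\,Q_u .
$$
Up to a factor depending on $q$, it equals $|\nabla f|^2$. The middle expression shows that it is mirror symmetric.

Consider a point of $L_q$ whose $z$-coordinate moves with $q$. It traces a curve in the $(z,u)$-plane which is not a line $z=\const$. Since $U_u=\lambda(Q)$ is holomorphic across this curve, so are $U$ and $\mu$. Hence $\Sigma$ is finite at such a point, and it vanishes at $z_1(q)$. As $\Sigma\not\equiv0$, it has a pole on $L_q$. The $z$-coordinate of the pole does not depend on $q$. By mirror symmetry, neither does its $w$-coordinate.

Rotate the sphere so that the pole lies at $z=0$. All functions have convergent Puiseux expansions in $z$, with coefficients holomorphic in $q$ in a smaller disc. We use $\ll,\lesssim,\asymp,\approx$ to compare their orders and leading terms. If $zU\to1$, then $w/z\to0$ and $wU\to0$. So, passing to the mirror picture if necessary, we may assume $zU\not\to1$. Let $\chi\asymp z^\beta$.

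\begin{lemma}\label{lem:types}
The pole is of one of the following two types.
\begin{itemize}
\item[\rm(T)] $S\gg\chi/z$ and $S_q\ll S$.
\item[\rm(H)] $S\asymp\chi/z$, \ $S_q\approx\beta\lambda\chi/z$, \ $\beta>-1$ and $\beta\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
At the pole $S\gg\chi^2$. If $U\gg1/z$, then $S\approx U^2$ and $U\gg\chi$, so \eqref{eq:Sq} gives (T). Let $U\lesssim1/z$. Then $S_q\lesssim\chi/z$, and we again get (T) if $S\gg\chi/z$.

Otherwise $\chi^2\ll S\lesssim\chi/z$. Then $\beta>-1$ and $U_z+U^2\ll z^{-2}$. The limit of $zU$ is thus $0$ or $1$, hence $0$. By \eqref{eq:Sq}, $S_q=\lambda\chi(\beta+o(1))/z$, which gives (H) if $\beta\neq0$. If $\beta=0$, then $U_z+U^2\lesssim1/z$ forces $U$ to be bounded. Since $U_q=\lambda\chi\asymp1$, the $w$-coordinate of the pole would then move with $q$, which is impossible.
\end{proof}

\subsection{Passage to the limit at the pole}\label{sec:limit}

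Let $\varepsilon=z^{1/n}$ be a local parameter at the pole. Write $u=u_0(\varepsilon)+z^\beta\hat u(\varepsilon,q)$, where $u_0$ does not depend on $q$, $\hat u$ is holomorphic and $\hat u_q(0,q)\ne0$. Together with $\dd t=z^\beta\dd z$, this is an admissible change. We drop the hats. Now $Q$ is holomorphic in $\varepsilon$, and $Q^\circ=Q|_{\varepsilon=0}$ is a nonconstant polynomial.

Choose a monomial $\vartheta(\varepsilon)\asymp\Sigma$, so that $\vartheta\to\infty$. Put
$$
e=\vartheta E,\qquad\theta=\vartheta^{-1}z^{-\beta-1}\asymp\chi/(zS).
$$
Then
$$
E\,\partial_t=e\,\theta z\,\partial_z,\qquad
\mu/\vartheta=-S/(\vartheta z^{2\beta})+\lambda\,\theta z\,u_z|_{q=\const}.
$$
Hence \eqref{eq:main}, written in terms of $e$, has coefficients holomorphic at $\varepsilon=0$. Lemma \ref{lem:types} gives their limits.
\begin{itemize}
\item In type (T), $\theta\to0$. After normalising $\vartheta$, we have $\mu/\vartheta\to-1$.
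\item In type (H), we take $\vartheta=z^{-\beta-1}$, so that $\theta=1$. Then $\mu/\vartheta\to-\beta\,\Theta(u)$, where $\Theta'(u)=\lambda(Q^\circ(u))$.
\end{itemize}

\begin{lemma}\label{lem:limit}
As a function of $(\varepsilon,u,\zeta,e)$, the integral $F$ is holomorphic at $\varepsilon=0$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of functions of $(\varepsilon,u)$ holomorphic near $(0,u_*)$, where $u_*$ is generic. Write $F=\sum a_{nj}e^np^j$ with $j\ge-n$. We prove that $a_{nj}\in\mathcal O$ by induction on $n$. The case $n=0$ is clear.

By \eqref{eq:main} and the induction hypothesis, $\partial_ua_{nj}-(j+1)a_{n,j+1}\in\mathcal O$ for all $j$. Hence $a_{nj}\in\mathcal O$ for $j<0$, and $a_{nj}\equiv\partial_u^ja_{n0}/j!$ modulo $\mathcal O$ for $j\ge0$. Computing the residue in \eqref{eq:J}, we see that the coefficient of $e^n$ in $J$ is $-\lambda'(Q)\,a_{n0}$ modulo $\mathcal O$. On the other hand, it equals $\vartheta^{-n}J_n(Q)\in\mathcal O$. So $a_{n0}\in\mathcal O$.
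\end{proof}

The limit $F^\circ=F|_{\varepsilon=0}$ is a polynomial in $p$ and $e/p$. It satisfies the limit of \eqref{eq:main} and equals $Q^\circ(\zeta)$ at $e=0$. Since $J(q,e/\vartheta)\to\lambda(q)$, the integral \eqref{eq:J} computed for $F^\circ$ is exactly $\lambda(q)$.

\subsection{Poles of type (H) do not exist}

In type (H), the limit equation is \eqref{eq:main} for the flat system with $\Lambda=1$ and $w=z^\beta\Theta(u)$. Thus $F^\circ$ is an integral of
\begin{equation}\label{eq:flat}
\ddot z=b\dot z,\qquad\ddot w=-b\dot w,
\end{equation}
where $b=1/\lambda$ is a nonconstant function of $\Theta=wz^{-\beta}$. It is a polynomial in $\dot z/z=e/p$ and $\dot w/w=p/\Theta$, with coefficients depending only on $\Theta$.

On a line $w=\const$ we have $\dd v=-b\,\dd z=w^{1/\beta}\dd\hat v$, where
\begin{equation}\label{eq:vhat}
\dd\hat v/\dd u=\beta^{-1}\Theta^{-1-1/\beta}.
\end{equation}
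By Lemma \ref{lem:zero}(a), $Q^\circ(u)$ is a polynomial in $\hat v$. So $\hat v$, $\Theta$ and $\lambda=\Theta'$ are algebraic functions of $u$. The coefficients of $F^\circ$ are algebraic too, by the recursion in Lemma \ref{lem:limit}, from which the terms $\vartheta^{-n}J_n$ disappear at $\varepsilon=0$.

Take a pole of $\lambda$ on its Riemann surface. We claim that $\Theta$ tends to $0$ or $\infty$ there. Suppose that it has a finite nonzero limit. If $u\to\infty$, then $\lambda=\Theta'\to0$. If $u\to u_1\ne\infty$, then \eqref{eq:vhat} gives $\hat v-\hat v_1\asymp u-u_1$. As $Q^\circ(u)$ is a polynomial in $\hat v$, the function $\hat v(u)$ is then holomorphic at $u_1$, and so are $\Theta$ and $\lambda$. Both cases contradict the choice of the point.

Hence $\Theta\asymp(u-u_1)^\nu$ or $\Theta\asymp u^\nu$, with $\nu\ne0,1$. It follows that $b\asymp\Theta^{\alpha'}$ with $\alpha'=1/\nu-1\ne0$. Put $\alpha=-\beta\alpha'$, so that $\alpha\ne0$ and $\alpha\ne\alpha'$. Let $q_0$ be the limit of $q$ if it is finite, and $0$ otherwise. The leading term of $F^\circ-q_0$ at our point has the form
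$$
F^*=b^\sigma D(X,Y),\qquad X=\frac{\dot z}{bz},\quad Y=\frac{\dot w}{bw},
$$
with a nonzero polynomial $D$. It is an integral of \eqref{eq:flat} for the monomial field $b=z^\alpha w^{\alpha'}$. Explicitly, with $\ell=\alpha X+\alpha'Y$,
$$
X(1-X-\ell)\,D_X-Y(1+Y+\ell)\,D_Y+\sigma\ell D=0 .
$$

Let $(XY)^r$ be the highest power of $XY$ dividing $D$. By Lemma \ref{lem:zero}(b,c), the restriction of $F^*/E^r$ to zero velocity is nonzero and functionally dependent on $b$. It is a multiple of $b^{\sigma-2r}(zw)^{-r}$. Since $\alpha\ne\alpha'$, we get $r=0$ and $D(0,0)\ne0$. So $b^\sigma\asymp q-q_0$, and $\sigma\ne0$.

Let $K=\deg D$. Solving the equation for $D$ on the two axes, we find that $\alpha,\alpha'\ne-1$ and that $D(X,0)$, $D(0,Y)$ have degrees
$$
k_1=\frac{\sigma\alpha}{1+\alpha},\qquad k_2=\frac{\sigma\alpha'}{1+\alpha'},\qquad 1\le k_1,k_2\le K .
$$
The top part of $F^*$ is a flat Killing tensor, homogeneous in $z$ and in $w$ separately. So it is a multiple of $\dot z^i\dot w^j(w\dot z-z\dot w)^l$ with $i+j+l=K$. With $\tau=\sigma-K$, comparing weights gives
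$$
i+l=\tau\alpha,\qquad j+l=\tau\alpha' .
$$
Thus $\alpha,\alpha'$ have the same sign, and so do $1+\alpha$, $1+\alpha'$. Three cases remain.

\smallskip
{\it Case $\alpha,\alpha'<-1$.} Here $i+l=k_1+|\alpha|(K-k_1)\ge K$, and likewise $j+l\ge K$. So both equal $K$, and $\alpha=\alpha'$, a contradiction.

\smallskip
{\it Case $-1<\alpha,\alpha'<0$.} Restrict the component of $F^*$ of degree $K-1$ to the straight line $z=t$, $w=1-t$. It equals $t^\alpha(1-t)^{\alpha'}$ times a rational function. Its derivative is $-b(\dot z\partial_{\dot z}-\dot w\partial_{\dot w})$ applied to the top part, which is a nonzero multiple of
$$
t^\alpha(1-t)^{\alpha'}\bigl(i-j+l(1-2t)\bigr).
$$
This is integrable on $(0,1)$, and $\alpha,\alpha'$ are not integers. So the component vanishes at both ends, and the integral over $(0,1)$ is zero. Evaluating the beta integrals gives $l=\tau(\alpha+\alpha'+2)$. But $\tau<0$, so $l<0$, a contradiction.

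\smallskip
{\it Case $\alpha,\alpha'>0$.} Apply \eqref{eq:I} to $F^*$. Up to constant factors, $Q=u^{k_2}$, $\lambda=u^{\nu-1}$ and $\mu=z^{-\beta-1}u^\nu$, with $0<\nu<1$. Here $\mathcal B=0$, so $P|_{\zeta=u}$ is a polynomial in $u$. Differentiating \eqref{eq:I} in $z$, we see that $(2\nu-1)\,u^{\nu-2+k_2}$ is a polynomial. Hence $\nu=1/2$ and $\alpha'=1$. The mirror argument gives $\alpha=1$, again a contradiction.

\subsection{Poles of type (T) and the Euler--Poisson--Darboux equation}

In type (T), the limit equation is $F^\circ_u=e\,(F^\circ_\zeta+F^\circ_u)/p^2$. Its characteristics preserve $\Pi=u+p+e/p$. In the coordinates $(\Pi,p,e/p)$ they are the orbits of a linear saddle, so $F^\circ$ is a power series in $\Pi-u_*$ and $e$. For fixed $u$ it is then a symmetric polynomial in $p$ and $e/p$. Hence $F^\circ=F^\circ(\Pi,e)$ is a polynomial.

Put $\varphi(u)=\lambda(Q^\circ(u))$, and substitute $u=\Pi-p-e/p$ in \eqref{eq:J}. We get
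$$
\lambda\bigl(F^\circ(\Pi,e)\bigr)=\frac1{2\pi\ii}\oint\varphi\Bigl(\Pi-p-\frac ep\Bigr)\Bigl(1-\frac e{p^2}\Bigr)\frac{\dd p}p
=\sum_{l\ge0}\frac{e^l\,\varphi^{(2l)}(\Pi)}{l!\,(l+1)!}.
$$
Denote this function by $\Phi$. The series satisfies $(e\Phi)_{ee}=\Phi_{\Pi\Pi}$. In the variables $s_{1,2}=\Pi\pm2\sqrt e$, with subscripts denoting derivatives, this is the Euler--Poisson--Darboux equation
\begin{equation}\label{eq:EPD}
\Phi_{12}=\frac32\,\frac{\Phi_1-\Phi_2}{s_1-s_2}.
\end{equation}
We use the following form of L\"uroth's theorem.

\begin{fact}[e.g., {\cite[\S1.2]{Schinzel}}]
Let $F^\circ$ be a nonconstant complex polynomial in several variables. The rational functions functionally dependent on $F^\circ$ form a field $\mathbb C(G)$, where $G$ is a polynomial and $F^\circ$ is a polynomial in $G$.
\end{fact}

\begin{lemma}\label{lem:EPD}
There is a nonconstant polynomial $\Psi$ such that one of the following holds.
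\begin{itemize}
\item[\rm(i)] $q=\Psi(\lambda)$.
\item[\rm(ii)] $q=\Psi(R)$ and $\lambda=c+R^{-3/2}$ with a constant $c$. Moreover, after an affine change of $u$, we have $R=u^2$ at $\varepsilon=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $G\in\mathbb C[\Pi,e]$ as in the Fact, and write $\Phi=\phi(G)$. Then $G$ is a symmetric polynomial in $s_1,s_2$, say of degree $n$. It is not divisible by $s_1-s_2$, since $G|_{e=0}$ is nonconstant. By \eqref{eq:EPD},
$$
\frac{\phi''}{\phi'}(G)\;G_1G_2=\frac32\,\frac{G_1-G_2}{s_1-s_2}-G_{12}.
$$
So $\phi''/\phi'$ is a rational function. The right side is a polynomial of degree at most $n-2$, while $\deg G_1G_2=2n-2$. Hence $\phi''/\phi'$ vanishes at infinity, and its denominator has degree at most one. If $\phi''=0$, we obtain (i).

Otherwise, after adding a constant to $G$, we have $\phi''/\phi'=(\nu-1)/G$ with $\nu\ne1$. Thus
$$
G\,G_{12}+(\nu-1)\,G_1G_2=\frac32\,G\,\frac{G_1-G_2}{s_1-s_2}.
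$$
Compare the lowest order terms along an irreducible factor of $G$ of multiplicity $m$. If the factor depends on both variables, we get $m\nu=1$. If all factors were of this kind, $G$ would be a proper power of a symmetric polynomial, contrary to its choice.

So, by symmetry, $G=(s_1-s_0)^mg$ for some $s_0$ and $m\geq1$, with $g(s_0,s_2)\not\equiv0$. On the line $s_1=s_0$ we get $\nu g_2=\frac32\,g/(s_0-s_2)$. Hence $\nu\ne0$ and $g(s_0,s_2)=\const\,(s_2-s_0)^{-3/(2\nu)}$. This forces $\nu<0$, so no factor of $G$ depends on both variables. Therefore $G=\const\,\bigl((s_1-s_0)(s_2-s_0)\bigr)^m$ with $m=-3/(2\nu)$. As $G$ is not a proper power, $m=1$ and $\nu=-3/2$. Setting $e=0$ gives (ii).
\end{proof}

In both cases $\lambda(q)$ is algebraic. By Lemma \ref{lem:alg}, $U$ is an algebraic function of $(z,u)$.

\subsection{Expansions near $w=z$, and exclusion of case (i)}

Fix a generic $z$, and consider a branch on which $U\to\infty$, that is, $w\to z$. We allow two situations.
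\begin{itemize}
\item $u\to\infty$. Then put $\xi=q^{1/k}$.
\item $u$ tends to a root of $Q-q_0$ of multiplicity $k_1$. Then put $\xi=(q-q_0)^{1/k_1}$.
\end{itemize}
Make an admissible change such that $u=\xi+O(\xi^{-1})$ in the first situation and $u=\xi+O(\xi^2)$ in the second. Since $Q$ is not rigid, the Laurent series $u(t,\xi)$ depends on $t$. Let $\ell(t)\xi^{1-j}$ be its first term that does. Let $\lambda\approx A\xi^N$ with $N+1\ne j$, and let $h(t)$ be the constant term of the Puiseux series $\hat U(t,\xi)$. Make the mirror change with the same function $t$, so that $v$ becomes a function of $\tilde t=t(w)$ and $\xi$.

\begin{lemma}\label{lem:wall}
The difference $\delta=u_\xi(t,\xi)-v_\xi(t,\xi)$ contains only integer powers of $\xi$. Moreover:
\begin{itemize}
\item[(a)] if $\xi^{N+1-j}\to\infty$, or if $h'=0$ and $\xi^{2N+2-j}\to\infty$, then
$$
\delta\approx\frac{j(1-j)(N+1)}{N+1-j}\,\frac{\ell'(t)}{A}\,\xi^{-N-1-j};
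$$
\item[(b)] if $\xi^{N+1-j}\to0$ and $h'\ne0$, then $\delta\asymp\xi^{-2N-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\tilde t=t+\eta$, where $\eta=-1/\hat U+O(\hat U^{-3})$. The relation $w_z=\chi/\tilde\chi$ reads
$$
u_\xi(t,\xi)=v_\xi(t+\eta,\xi)\,(1+\eta_t).
$$
So $v_\xi\to1$. Thus $v$ is a root of $\tilde Q=q$ with the same ramification as $u$, and its series has integer exponents.

By Taylor's formula, $\delta=(\eta u_\xi)_t$ up to terms smaller than the larger of $\eta_t$ and $\eta u_{\xi t}$. Here $u_{\xi t}\approx(1-j)\ell'\xi^{-j}$. From $\hat U_\xi=\lambda u_\xi$ we get
$$
\hat U\approx\frac{A\,\xi^{N+1}}{N+1},\qquad
\hat U_t-h'\approx\frac{A(1-j)\,\ell'\,\xi^{N+1-j}}{N+1-j}.
$$
Substituting these into $(\eta u_\xi)_t=u_\xi\hat U_t/\hat U^2-u_{\xi t}/\hat U+O(\hat U^{-3})$ gives (a) and (b).
\end{proof}

Suppose that case (i) holds. Then $\lambda$ is finite for finite $u$. At $u=\infty$ all its branches have the exponent $N=k/\deg\Psi>0$, so $U\to\infty$ on all of them.

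We claim that $j<N+1$. Otherwise $\lambda_t|_{u=\const}=O(1/u)$ at infinity. Its primitive $\hat U_t|_{u=\const}$ is algebraic in $u$, hence bounded at infinity. It is also bounded near finite points, because $\lambda$ is. So it is constant in $u$. Then $\lambda_t=0$, and $Q$ is rigid, a contradiction.

Thus Lemma \ref{lem:wall}(a) applies to every branch of $\lambda$ at infinity. The series $\delta$ is the same for all branches, since $v_\xi$ is determined by the condition $v_\xi\to1$. Hence all branches have the same leading term $A\xi^N$. But distinct roots of $\Psi(\lambda)=q$ have distinct leading terms. So $\lambda$ is single-valued in $u$, and is therefore a polynomial in $u$. By complex conjugation, it is also a polynomial in $v$.

Lemma \ref{lem:wall} uses only that $q$ is a polynomial in $u$ and in $v$, and that $\lambda$ is a function of $q$. We may therefore apply it with $\lambda$ in the role of $q$. Then $N=k$, and $0\ne\delta=O(\xi^{-k-1-j})$. After a shift of $v$, we get $u-v=O(\xi^{-k-j})$. The polynomials $Q(t,\cdot)$ and $\tilde Q(t,\cdot)$ then differ by $o(1)$ at infinity, so they coincide. This gives $\delta=0$, a contradiction. Case (i) is excluded.

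\subsection{Case (ii) gives a quadratic form}

We need an elementary statement about algebraic primitives.

\begin{lemma}\label{lem:exact}
Let $\varphi=\prod_{i=1}^n(u-u_i)^{\sigma_i}$, where $n\ge2$, the $u_i$ are distinct and the $\sigma_i$ are negative rational numbers with sum $N$. If $\varphi$ has an algebraic primitive, then $N$ is an integer, $N\le-n$, and not all $\sigma_i$ are integers. If $\varphi/(u-u_1)$ also has an algebraic primitive, then $n=2$.
\end{lemma}

\begin{proof}
Averaging over conjugates, we get a primitive $\varphi r$ with $r$ rational. Then $r$ has no finite poles and vanishes at each $u_i$, so it is a polynomial of degree at least $n\ge2$. Since $(\varphi r)'\approx u^N$ at infinity, $N+\deg r=0$. In particular, $\varphi r$ has a nonzero limit at infinity. If $\varphi$ were rational, we could subtract this limit and get a contradiction.

Similarly, $\varphi/(u-u_1)$ has a primitive $\varphi r_1$, where $r_1$ is a polynomial with $r_1(u_1)\ne0$ and $r_1(u_i)=0$ for $i>1$. For a suitable constant $c_1$, the function $\varphi\,(r_1-c_1r)$ vanishes at infinity, and is then $O(u^{N+1})$. So $r_1-c_1r$ is a nonzero polynomial of degree at most one with $n-1$ zeros.
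\end{proof}

Assume (ii), and return to the variables $(\varepsilon,u)$ of \S\ref{sec:limit}, in which $Q^\circ=\Psi(u^2)$. Let $q_0=\Psi(0)$, and let $m$ be the order of $\Psi-q_0$ at $0$. Fix a small $r>0$. For small $\varepsilon$, the polynomial $Q-q_0$ has $2m$ roots in the disc $|u|<r$, all tending to $0$. In this disc $\sqrt R$ is a holomorphic function of $(Q-q_0)^{1/2m}$, with a simple zero at the origin. Since $U$ is algebraic, it returns to itself along every loop along which $\lambda$ does. So Lemma \ref{lem:period} applies to such loops, and $\lambda\,\dd u$ has no periods.

\medskip
{\it Step 1: the exterior of the disc.} On the circle $|u|=r$, the function $\lambda$ is single-valued and tends to $c+u^{-3}$ as $\varepsilon\to0$. For $|\zeta|<r$ put
$$
\lambda_+(\varepsilon,\zeta)=\frac1{2\pi\ii}\oint_{|y|=r}\frac{\lambda(\varepsilon,y)\,\dd y}{y-\zeta}.
$$
Then $\lambda_+(0,\zeta)=c$. After integration by parts, Lemma \ref{lem:period} says that $Q_\zeta\,\partial_\varepsilon\lambda_+-Q_\varepsilon\,\partial_\zeta\lambda_+$ does not depend on $\zeta$.

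Suppose that $\lambda_+=c+\varepsilon^n\lambda_n(\zeta)+\dots$ with $\lambda_n\ne0$. Then $\lambda_n\,\partial_\zeta Q^\circ$ is a nonzero constant. This is impossible, because $\partial_\zeta Q^\circ$ vanishes at $0$. So $\lambda_+\equiv c$.

It follows that $\lambda-c$ extends holomorphically to $|u|\ge r$ and vanishes at infinity. It has no finite zeros there, since $\Psi(R)=Q$ forces $R$ to be finite. By the argument principle, its zero at infinity is triple. Hence $R$ is holomorphic for $|u|\ge r$, with a double pole at infinity.

\medskip
{\it Step 2: there are at most two distinct roots in the disc.} The roots are Puiseux series in $\varepsilon$. Suppose that they do not all coincide. Make an admissible change which centres $u$ at one of them and divides it by the order of their largest difference. Then
$$
Q-q_0=\varepsilon^{\nu}\bigl(\mathcal P(u)+o(1)\bigr),\qquad\nu>0,\qquad \mathcal P=\const\prod_{i=1}^n(u-u_i)^{k_i},\quad n\ge2 .
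$$
After normalisation, $\lambda-c$ tends to $\varphi=\prod(u-u_i)^{\sigma_i}$, where $\sigma_i=-3k_i/(2m)$ and $\sum\sigma_i=-3$.

Let $\Gamma$ be a closed loop on the Riemann surface of $\mathcal P^{1/2m}$. Passing to the limit, we get $\oint_\Gamma\varphi\,\dd u=0$. So $\varphi$ has an algebraic primitive, and $n\le3$ by Lemma \ref{lem:exact}. Next, $\varepsilon Q_\varepsilon\approx\nu(Q-q_0)$. Hence the limit of Lemma \ref{lem:period} says that
$$
\mathcal P(\zeta)\sum_{i=1}^n\frac{k_i}{\zeta-u_i}\oint_\Gamma\frac{\varphi(y)\,\dd y}{y-u_i}
$$
does not depend on $\zeta$. If $\mathcal P$ has a multiple root, this constant is zero. Then all these periods vanish, and $n=2$ by Lemma \ref{lem:exact}. If all roots of $\mathcal P$ are simple, then $n=2m\le3$, and again $n=2$.

Thus the roots form two groups. Their exponents $\sigma_1\le\sigma_2$ have sum $-3$, and by Lemma \ref{lem:exact} they are not integers. If one group contained distinct roots, we could rescale again at that group. Lemma \ref{lem:exact} would then show that its exponent is an integer. So there are exactly two distinct roots $u_1(\varepsilon),u_2(\varepsilon)$, of multiplicities $k_1,k_2$.

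\medskip
{\it Step 3: two distinct roots have equal multiplicities.} Suppose that $\sigma_1<-3/2$. Apply Lemma \ref{lem:wall} at the root $u_1$, with $N=\sigma_1$ and $\xi\to0$. In the normalisation of that lemma, the coefficient of $\xi^2$ in $u$ has the order of $(u_1-u_2)^{-1-k_2/k_1}$. It is unbounded as $\varepsilon\to0$, so it is nonconstant, and $j=-1$.

If $N<-2$, or if $h'=0$, part (a) gives $\delta\asymp\xi^{-N}$. Otherwise $-2<N<-3/2$ and $h'\ne0$, and part (b) gives $\delta\asymp\xi^{-2N-2}$. Neither exponent is an integer, a contradiction. Hence $k_1=k_2=m$.

In all cases $(Q-q_0)^{1/m}$ is single-valued in the disc, so $R$ is holomorphic there. Together with Step 1, this shows that {\it $R$ is a quadratic polynomial in $u$}.

\medskip
{\it Step 4: the remaining parameters.} After an admissible change, $R=u^2-d(t)$. Here $d'\ne0$, because $Q=\Psi(R)$ is not rigid. We have
$$
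\lambda=c+R^{-3/2},\qquad \hat U=cu-\frac{u}{d\sqrt R}+h(t)
$$
for some function $h$, and $\mu$ is given by \eqref{eq:mu}. Moreover, $\mathcal B(\zeta,y)=-2d'\,\Psi'(R(\zeta))\,\Psi'(R(y))$. Integrating \eqref{eq:F1}, we find
$$
-2\lambda'(Q)\,P|_{\zeta=u}=\frac{3d'u\,(2R-d)}{d^2R^4}+R^{-5/2}\cdot(\text{a rational function of }u).
$$
A direct computation shows that the part of the left side of \eqref{eq:I} which is even under $\sqrt R\mapsto-\sqrt R$ equals
$$
-2c^3+c\left(\frac6{dR^2}+\frac{48}{R^3}+\frac{48d}{R^4}\right)+\frac{6\,(4dh-d')\,(R+2d)}{d^2R^4}\;u .
$$
By \eqref{eq:I}, this is a function of $R$ which does not depend on $t$. The branch point of $u=\sqrt{R+d}$ moves with $t$, so the last term vanishes. Then $c=0$ as well. Thus $h=d'/(4d)$, and
\begin{equation}\label{eq:final}
\lambda^{2/3}=\frac1R=d\,(\hat U-h)^2-\frac1d=d\,\hat U^2-\frac{d'}2\,\hat U+(\text{a function of }t).
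\end{equation}

In particular, $(z-w)^2\lambda^{2/3}$ is a polynomial of degree at most two in $w$. By complex conjugation, the same holds in $z$. The linear functions on the sphere are spanned by $1$, $z+w$ and $zw$, each divided by $z-w$. Hence $\lambda^{2/3}$ is the sum of a quadratic form and a linear function of $x$.

In terms of $z$ and $U$, the linear functions are $gU-g'/2$, where $g(z)$ is a polynomial of degree at most two. So a quadratic form is $A_2U^2+A_1U+A_0$ with $A_1=-A_2'/2$, and adding a linear function adds $g$ to $A_1$. The relation $A_1=-A_2'/2$ is invariant under admissible changes, and it holds in \eqref{eq:final}. Therefore the linear part vanishes, and $|B|^{-2/3}$ is locally a quadratic form, as required.

\subsection{End of the proof, and individual energy levels}

Extend $|B|^{-2/3}$ from $\{B\ne0\}$ to a function homogeneous of degree two on a cone in $\mathbb R^3$. We have shown that its third derivatives vanish on a dense subset of $\{B\ne0,\ \dd B\ne0\}$. They also vanish wherever $B$ is locally constant. By continuity they vanish identically, so $|B|^{-2/3}$ is a quadratic form on each component of $\{B\ne0\}$. On such a component $|B|$ is bounded away from zero. The component is therefore closed, and it is the whole sphere. Thus $B\equiv0$ or $B$ has the form \eqref{eq:ell}. Together with Lemma \ref{lem:rigid}, this proves Theorem \ref{thm:1}.

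\begin{proof}[Proof of Corollary \ref{cor:1}]
Identify the level $|\dot x|=1/s$ with the unit tangent bundle. A real integral of degree at most $n$ is a sum $\sum_{|j|\le n}\phi_j$ of Fourier modes in the direction of the velocity, with $\phi_{-j}=\bar\phi_j$. It is annihilated by $\eta_++\eta_-+sBW$. Here $W$ generates the rotations of the fibres, and $\eta_\pm$ are the parts of the geodesic vector field which raise and lower the mode. The equations of positive modes are
$$
\eta_+\phi_j=-\ii(j+1)sB\,\phi_{j+1}-\eta_-\phi_{j+2},\qquad j=n,n-1,\dots,0 .
$$
On the mode $j\ge0$, the operator $\eta_+$ is the $\bar\partial$-operator of a line bundle of degree $2j$ on $S^2$. It is surjective and has a finite-dimensional kernel. So the solutions of these equations are parametrised by a fixed finite-dimensional space, and they depend polynomially on $s$. The remaining conditions are the equation of mode zero and the reality of $\phi_0$. They form a real linear system with coefficients polynomial in $s$.

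Suppose that there is a nonconstant integral for infinitely many $s$. Then this system has a solution $\sum s^i\phi_{ij}$ which is polynomial in $s$ and nonconstant for generic $s$. The parts with $i+j$ even and with $i+j$ odd are separately integrals. Substitute $s=1/|\dot x|$, and multiply each part by a suitable high power of $|\dot x|$. Both become polynomial integrals on $TS^2$, and at least one of them is independent of $H$. Now Theorem \ref{thm:1} applies.
\end{proof}

\end{document}
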